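\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\subjclass[2020]{Primary 42B05; Secondary 42A16, 46E35.}
\keywords{Fourier coefficients, moduli of smoothness, stopping time}

\title[Kahane--Katznelson--de Leeuw theorem]{A short proof of the Kahane--Katznelson--de Leeuw theorem for moduli of smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Saucedo and Tikhonov: the Fourier coefficients of any $g\in W^{l,2}(\T^d)$ are majorized in modulus by those of some $f\in C^l(\T^d)$ with
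$$\omega_r(D^lf,t)_\infty\approx\omega_r(D^lg,t)_2,\quad t>0.$$
We build $f$ one dyadic block at a time, placing each block where the previous ones have a small sum. Kislyakov's theorem on $C^l(\T^d)$, on which the original proof rests, is obtained as a by-product. Finally, we show that one function $f$ can serve for all $r$ and all admissible $l$.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Smooth functions with large Fourier coefficients}
By a theorem of Kahane, Katznelson and de Leeuw \cite{kkdl}, to each $g\in L^2(\T^d)$ there corresponds a continuous $f$ with $\norm{f}_\infty\lesssim\norm{g}_2$ and
\begin{equation}\label{eq:major}
|\widehat f(n)|\geq|\widehat g(n)|,\quad n\in\Z^d.
\end{equation}
Nazarov \cite{nazarov} found another approach to results of this kind, based on Bang's solution of the plank problem \cite{bang}. The version for differentiable functions is due to Kislyakov.

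\begin{theorem}[\protect{\cite{kis88}, \cite[Th. B]{kis24}}]\label{th:kis}
Let $s\in\N_0$. Every $g\in W^{s,2}(\T^d)$ admits an $f\in C^s(\T^d)$ with \eqref{eq:major} and $\norm{f}_{C^s}\leq C(d,s)\norm{g}_{W^{s,2}}$.
\end{theorem}

The method of \cite{kis88} relies on interpolation inequalities for Fourier multipliers. For a recent argument of this type, which uses duality and a weak type $(1,1)$ estimate, see \cite{kst}.

Saucedo and Tikhonov \cite{st} strengthened Theorem \ref{th:kis} by controlling the smoothness of $f$ at every scale.

\begin{definition}
Put $\Delta_hf(x)=f(x)-f(x+h)$. For $l\in\N_0$, $r\in\N$ and $q\in\{2,\infty\}$, the modulus of smoothness of order $r$ of $D^lf$ is
$$\omega_r(D^lf,t)_q:=\max_{|\alpha|=l}\ \sup_{0<|h|<t}\norm{\Delta_h^r\partial^\alpha f}_q .$$
\end{definition}

The purpose of this note is to give a direct proof of their result.

\begin{theorem}[\protect{\cite[Th. 1.3]{st}}]\label{th:main}
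Let $l\in\N_0$, $r\in\N$ and $g\in W^{l,2}(\T^d)$. Then some $f\in C^l(\T^d)$ satisfies \eqref{eq:major} and
\begin{equation}\label{eq:main}
\omega_r(D^lg,t)_2\leq\omega_r(D^lf,t)_\infty\leq C(d,l,r)\,\omega_r(D^lg,t)_2,\quad t>0.
\end{equation}
\end{theorem}

In \cite{st}, this is the step that reduces Bernstein's problem on the absolute convergence of multiple Fourier series to a problem in $L^2$.

\subsection{The method and earlier work}
The proof in \cite{st} replaces the modulus of $g$ by a quasiconcave function, discretizes it into intervals of two types, and characterizes the Lipschitz class in terms of these intervals. Theorem \ref{th:kis} is then applied on each interval, with $s=l$ or $s=l+r$ according to its type, together with the direct or the reverse Bernstein inequality.

We use none of these ingredients. On a single dyadic annulus, differentiation costs only a power of the frequency, so one block of $f$ can be made by smoothing a bounded function with large coefficients. By Nazarov's argument, this bounded function can be supported on any prescribed set of measure at least $1/2$ (Lemma \ref{lemma:nazarov}). We prescribe the set where the derivatives of the previous blocks have a small sum. An elementary estimate (Lemma \ref{lemma:stop}) shows that the blocks then add up in $L^\infty$ as if they were orthogonal, and \eqref{eq:main} follows.

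\begin{remark}
\textnormal{(1)} Lemma \ref{lemma:nazarov} and the idea of its proof are Nazarov's; we include the proof in full. From \cite{st} we borrow the factors $i^j$, which prevent cancellation between neighboring blocks. As in \cite{st}, low frequencies are estimated through $D^{l+r}$ and high frequencies through $D^l$. Grouping the terms of a series by the dyadic size of its tails is a standard device; see, e.g., \cite[Section 3]{kst}.

\textnormal{(2)} Lemma \ref{lemma:stop} imitates the stopping of a martingale. Related scale-by-scale constructions of bounded functions were given by Fournier \cite{fournier}, Uchiyama \cite{uchiyama}, and Bourgain and Brezis \cite{bb}. The point of this note is that the free choice of support in Lemma \ref{lemma:nazarov} allows one to stop without losing any Fourier coefficient, so that no error has to be corrected afterwards.
\end{remark}

In what follows, the constants implied by $\lesssim$, $\gtrsim$ and $\approx$ depend only on $d,l,r$. Functions and sets on $\T^d=\R^d/\Z^d$ are identified with periodic ones on $\R^d$, $|E|$ is the Lebesgue measure of $E\subset\T^d$, and $e_n(x)=e^{2\pi i\langle n,x\rangle}$. By $D^sf$ we mean the vector of all $d^s$ partial derivatives of order $s$, with the Euclidean norm. Thus $\norm{D^sf}_2^2=\sum_n|2\pi n|^{2s}|\widehat f(n)|^2$.

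\medskip
\section{Auxiliary results}

The first lemma produces large coefficients from a function with prescribed support.

\begin{lemma}[\protect{cf. \cite{nazarov}}]\label{lemma:nazarov}
Let $E=-E\subset\T^d$ with $|E|\geq1/2$, let $A\subset\Z^d$ be finite, and let $a_n\geq0$ for $n\in A$. Then there is a measurable function $u$, all of whose Fourier coefficients are real, such that
$$|u|\leq48\Big(\sum_{n\in A}a_n^2\Big)^{\frac12}\mathbf 1_E\qquad\mbox{and}\qquad|\widehat u(n)|\geq a_n,\quad n\in A.$$
\end{lemma}

\begin{proof}
We may assume that $\sum a_n^2=1$. For $z,w\in\mathbb C$, the function $\Phi(z)=\sqrt{1+|z|^2}$ has first and second derivatives at $z$ along $w$ equal to
\begin{equation}\label{eq:phi}
\frac{\operatorname{Re}(z\overline w)}{\Phi(z)}\qquad\mbox{and}\qquad\frac{|w|^2}{\Phi(z)}-\frac{(\operatorname{Re}(z\overline w))^2}{\Phi(z)^3}\geq\frac{|w|^2}{\Phi(z)^3}.
\end{equation}
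Choose signs $\varepsilon_n=\pm1$ so that $P=\sum_{n\in A}\varepsilon_na_ne_n$ maximizes $\int_E\Phi(P)$, and put $v=\mathbf 1_EP/\Phi(P)$. Then $|v|\leq\mathbf 1_E$, and $\widehat v$ is real because $v(-x)=\overline{v(x)}$.

Fix $n\in A$ with $a_n>0$ and set
$$P_\tau=P-2\tau\varepsilon_na_ne_n,\qquad\varphi(\tau)=\int_E\Phi(P_\tau),\qquad0\leq\tau\leq1.$$
Since $\norm{P_\tau}_2\leq1$, Chebyshev's inequality gives $|P_\tau|\leq2$, and hence $\Phi(P_\tau)^3\leq12$, on a subset of $E$ of measure at least $1/4$. By \eqref{eq:phi}, we have $\varphi''(\tau)\geq a_n^2/12$ and $\varphi'(0)=-2\varepsilon_na_n\widehat v(n)$. As $P_1$ is $P$ with one sign reversed, maximality and Taylor's formula yield
$$0\geq\varphi(1)-\varphi(0)\geq-2\varepsilon_na_n\widehat v(n)+\frac{a_n^2}{24}.$$
So $|\widehat v(n)|\geq a_n/48$, and we take $u=48v$.
\end{proof}

The second lemma bounds a sum in which each term is concentrated where the sum of its predecessors is small.

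\begin{lemma}[Stopping lemma]\label{lemma:stop}
For $m\leq j\leq N$, let $v_j$ be a vector-valued function on $\T^d$, let $E_j\subset\T^d$ be non-empty, and let $c_j\geq0$. Put $S_j=\sum_{m\leq k<j}v_k$ and let $M\geq(\sum_jc_j^2)^{1/2}$. Assume that, for $m\leq j\leq N$,
\begin{itemize}
\item[$(i)$] $|v_j(x)|\leq c_j\big(1+2^j\dist(x,E_j)\big)^{-1}$ for all $x$;
\item[$(ii)$] $v_j$ is Lipschitz with constant $2^jc_j$;
\item[$(iii)$] $|S_j|\leq M$ on $E_j$.
\end{itemize}
Then $\norm{v_m+\dots+v_N}_\infty\leq4M$.
\end{lemma}

\begin{proof}
We may assume that $M>0$. Fix $x$, and let $J\leq N+1$ be the last index with $|S_J(x)|\leq2M$; it exists since $S_m=0$. If $J=N+1$, we are done. Otherwise, for $J<j\leq N$ we have $|S_j(x)|>2M$, so $(iii)$ and $(ii)$ give
$$M\leq\dist(x,E_j)\sum_{m\leq k<j}2^kc_k .$$
Multiply this by $|v_j(x)|$ and note that $|v_j(x)|\dist(x,E_j)\leq2^{-j}c_j$ by $(i)$. Summing in $j$ and applying the Cauchy--Schwarz inequality for each fixed value of $p=j-k$, we get
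$$M\sum_{J<j\leq N}|v_j(x)|\leq\sum_{m\leq k<j\leq N}2^{k-j}c_kc_j\leq\sum_{p\geq1}2^{-p}M^2=M^2.$$
Therefore,
\[
|S_{N+1}(x)|\leq|S_J(x)|+|v_J(x)|+\sum_{J<j\leq N}|v_j(x)|\leq2M+M+M.\qedhere
\]
\end{proof}

We also need a standard consequence of Parseval's identity.

\begin{lemma}\label{lemma:l2}
For $g\in W^{l,2}(\T^d)$ and $t>0$,
$$\sum_{n\neq0}|n|^{2l}\min(1,t|n|)^{2r}|\widehat g(n)|^2\lesssim\omega_r(D^lg,t)_2^2.$$
\end{lemma}

\begin{proof}
Let $h$ be $\tau$ times the $k$-th coordinate vector, and average $\norm{\Delta_h^r\partial_k^lg}_2^2$ over $0<\tau<t$. This gives
$$\sum_{n:\,n_k\neq0}|2\pi n_k|^{2l}|\widehat g(n)|^2\,\frac1t\int_0^t|1-e^{2\pi in_k\tau}|^{2r}d\tau\leq\omega_r(D^lg,t)_2^2 .$$
By Jensen's inequality, the mean value on the left is at least
$$\Big(2-2\,\frac{\sin2\pi n_kt}{2\pi n_kt}\Big)^r\gtrsim\min(1,t|n_k|)^{2r}.$$
It remains to sum over $k$ and use $\max_k|n_k|\geq|n|/\sqrt d$.
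\end{proof}

\medskip
\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For $j\in\N_0$, let $A_j=\{n\in\Z^d:2^j\leq|n|<2^{j+1}\}$ and
$$b_j=\Big(\sum_{n\in A_j}|\widehat g(n)|^2\Big)^{\frac12},\qquad\rho_j=\Big(\sum_{k\geq j}4^{kl}b_k^2\Big)^{\frac12}.$$
Since $g\in W^{l,2}$, we have $\rho_j\searrow0$. Hence the sets $I_\nu=\{j:2^{-\nu-1}<\rho_j\leq2^{-\nu}\}$, $\nu\in\Z$, are finite intervals of integers, possibly empty. For $j\in I_\nu$ we write $j^*=\min I_\nu$, and if $\rho_j=0$ we put $j^*=j$.

Fix a Schwartz function $\psi$ on $\R^d$ such that $\widehat\psi$ is real, equals $1$ for $1\leq|\xi|\leq2$, and vanishes unless $3/4<|\xi|<3$.

\smallskip
First, we define trigonometric polynomials $f_0,f_1,\dots$ recursively. Given $f_k$ for $k<j$, set
$$F_j=\sum_{0\leq k<j}D^{l+r}f_k,\qquad G_j=\sum_{j^*\leq k<j}D^lf_k,$$
and let $E_j$ be the set of those $x$ for which, with both signs,
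\begin{equation}\label{eq:E}
|F_j(\pm x)|\leq3\norm{F_j}_2\qquad\mbox{and}\qquad|G_j(\pm x)|\leq3\norm{G_j}_2 .
\end{equation}
Then $E_j=-E_j$, and $|E_j|\geq1-4/9>1/2$ by Chebyshev's inequality. Let $u_j$ be given by Lemma \ref{lemma:nazarov} for $E_j$, $A_j$ and $a_n=|\widehat g(n)|$, and define
$$f_j(x)=i^j\int_{\R^d}u_j(x-2^{-j}y)\psi(y)\,dy,\quad\mbox{so that}\quad\widehat{f_j}(n)=i^j\,\widehat\psi(2^{-j}n)\,\widehat{u_j}(n).$$
These polynomials satisfy, with a constant $K=K(d,l,r)$,
\begin{enumerate}
\item $\widehat{f_j}(0)=0$, and $|\widehat{f_j}(n)|\geq|\widehat g(n)|$ for $n\in A_j$;
\item $\big|\sum_{j\in\Lambda}\widehat{f_j}(n)\big|^2=\sum_{j\in\Lambda}|\widehat{f_j}(n)|^2$ for all $n\in\Z^d$ and $\Lambda\subset\N_0$;
\item $|D^sf_j(x)|\leq K2^{js}b_j\big(1+2^j\dist(x,E_j)\big)^{-1}$ for $0\leq s\leq l+r+1$.
\end{enumerate}
Property (1) is immediate. For (2), note that for a given $n$ at most two of the numbers $\widehat{f_j}(n)$ are non-zero. If there are two, their indices are consecutive, so one is real and the other is purely imaginary. For (3), write
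$$D^sf_j(x)=i^j2^{js}\int_{\R^d}u_j(x-2^{-j}y)D^s\psi(y)\,dy .$$
Since $|u_j|\leq48b_j\mathbf 1_{E_j}$, only points with $|y|\geq2^j\dist(x,E_j)$ contribute. So we may take $K=48\max_{s\leq l+r+1}\int(1+|y|)|D^s\psi(y)|\,dy$.

\smallskip
Second, we claim that for every $N\in\N_0$
\begin{equation}\label{eq:key}
\Big\|\sum_{j=m}^ND^sf_j\Big\|_\infty\leq12K\Big(\sum_{j=m}^N4^{js}b_j^2\Big)^{\frac12}\quad\mbox{if }(s,m)=(l+r,0)\mbox{ or }(l,N^*).
\end{equation}
We apply Lemma \ref{lemma:stop} with $v_j=D^sf_j$, $c_j=K2^{js}b_j$ and $M=3(\sum_{j=m}^Nc_j^2)^{1/2}$. Conditions $(i)$ and $(ii)$ follow from (3), used with $s$ and $s+1$. The sum $S_j$ equals $F_j$ in the first case and $G_j$ in the second. By (2), (3) and Parseval's identity,
$$\norm{S_j}_2^2=\sum_{m\leq k<j}\norm{v_k}_2^2\leq(M/3)^2.$$
So $(iii)$ follows from \eqref{eq:E}, and \eqref{eq:key} is proved.

By the second case of \eqref{eq:key}, the sum of $D^lf_j$ over an initial segment of $I_\nu$ is bounded by $12K2^{-\nu}$. The sum over any subinterval of $I_\nu$ is therefore bounded by $24K2^{-\nu}$. Also, $f_j=0$ when $\rho_j=0$. Summing a geometric series in $\nu$, we obtain
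\begin{equation}\label{eq:tail}
\Big\|\sum_{j=k}^ND^lf_j\Big\|_\infty\leq96K\rho_k,\qquad0\leq k\leq N.
\end{equation}
Thus $\sum_jD^lf_j$ converges uniformly. So does $\sum_jD^sf_j$ for $s<l$, because (3) gives $\norm{D^sf_j}_\infty\leq K2^{-j}\rho_0$. Hence
$$f:=\widehat g(0)+\sum_{j=0}^\infty f_j\in C^l(\T^d),\qquad\norm{f}_{C^l}\lesssim|\widehat g(0)|+\rho_0\lesssim\norm{g}_{W^{l,2}} .$$
Properties (1) and (2) give \eqref{eq:major}, which already proves Theorem \ref{th:kis}. By Parseval's identity and $\norm{\cdot}_2\leq\norm{\cdot}_\infty$, \eqref{eq:major} implies the first inequality in \eqref{eq:main}.

\smallskip
Finally, given $t>0$, let $k$ be the least non-negative integer with $2^kt\geq1$. The operator $\Delta_h^r$ annihilates constants and satisfies $\norm{\Delta_h^rw}_\infty\leq|h|^r\norm{D^rw}_\infty$ and $\norm{\Delta_h^rw}_\infty\leq2^r\norm{w}_\infty$. Using the first case of \eqref{eq:key} and \eqref{eq:tail}, and then Lemma \ref{lemma:l2}, we conclude that
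\begin{align*}
\omega_r(D^lf,t)_\infty&\leq t^r\Big\|\sum_{j<k}D^{l+r}f_j\Big\|_\infty+2^r\Big\|\sum_{j\geq k}D^lf_j\Big\|_\infty\\
&\lesssim\Big(\sum_{j=0}^\infty4^{jl}\min(1,2^jt)^{2r}b_j^2\Big)^{\frac12}\lesssim\omega_r(D^lg,t)_2 .\qedhere
\end{align*}
\end{proof}

\medskip
\section{One function for all moduli of smoothness}

The parameters $l$ and $r$ enter the construction of $f$ only through the sets $E_j$. Intersecting these sets gives a stronger statement.

\begin{theorem}
Every $g\in L^2(\T^d)$ admits an $f\in C(\T^d)$ with \eqref{eq:major} and the following property: for each $l$ such that $g\in W^{l,2}(\T^d)$, we have $f\in C^l(\T^d)$, and \eqref{eq:main} holds for all $r\in\N$.
\end{theorem}

\begin{proof}
In place of \eqref{eq:E}, require that $|H(\pm x)|\leq2^{s+2}\norm{H}_2$ for
\begin{itemize}
\item $H=\sum_{0\leq k<j}D^sf_k$, for every $s\in\N_0$;
\item $H=\sum_{j^*\leq k<j}D^sf_k$, for every $s$ with $g\in W^{s,2}(\T^d)$, where $j^*$ is computed with $l=s$.
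\end{itemize}
The excluded set has measure at most $4\sum_{s\geq0}4^{-s-2}=1/3$, so Lemma \ref{lemma:nazarov} still applies. The resulting $f_j$ do not depend on $l$ or $r$. For each admissible pair $(l,r)$, the estimates of Section \ref{sec:proof} hold with $2^{s+2}$ instead of $3$ in the definition of $M$, which changes only the constants.
\end{proof}

\medskip

\begin{thebibliography}{99}

\bibitem{bang} T. Bang, \emph{A solution of the ``plank problem''}, Proc. Amer. Math. Soc. \textbf{2} (1951), 990--993.

\bibitem{bb} J. Bourgain and H. Brezis, \emph{On the equation $\operatorname{div}Y=f$ and application to control of phases}, J. Amer. Math. Soc. \textbf{16} (2003), 393--426.

\bibitem{kkdl} K. de Leeuw, J.-P. Kahane, and Y. Katznelson, \emph{Sur les coefficients de Fourier des fonctions continues}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{285} (1977), A1001--A1003.

\bibitem{fournier} J. J. F. Fournier, \emph{An interpolation problem for coefficients of $H^\infty$ functions}, Proc. Amer. Math. Soc. \textbf{42} (1974), 402--408.

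\bibitem{kis88} S. V. Kislyakov, \emph{Fourier coefficients of continuous functions and a class of multipliers}, Ann. Inst. Fourier (Grenoble) \textbf{38} (1988), no. 2, 147--183.

\bibitem{kis24} S. V. Kislyakov, \emph{On absolutely divergent Fourier series}, Zap. Nauchn. Sem. POMI \textbf{537} (2024), 94--103 (in Russian).

\bibitem{kst} A. Kulikov, M. Saucedo, and S. Tikhonov, \emph{Fourier coefficients of continuous functions with sparse spectrum}, arXiv:2605.06025 (2026).

\bibitem{nazarov} F. L. Nazarov, \emph{The Bang solution of the coefficient problem}, Algebra i Analiz \textbf{9} (1997), no. 2, 272--287; English transl., St. Petersburg Math. J. \textbf{9} (1998), no. 2, 407--419.

\bibitem{st} M. Saucedo and S. Tikhonov, \emph{Kahane--Katznelson--de Leeuw theorem and absolute convergence of Fourier series}, J. Anal. Math. (2025); arXiv:2503.14133. Theorem numbers refer to the arXiv version.

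\bibitem{uchiyama} A. Uchiyama, \emph{A constructive proof of the Fefferman--Stein decomposition of $\mathrm{BMO}(\R^n)$}, Acta Math. \textbf{148} (1982), 215--241.

\end{thebibliography}

\end{document}
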